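\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Facts}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the strong Lefschetz property for quadratic complete intersections with an action of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harima, Wachi and Watanabe showed that, in characteristic zero, an Artinian complete intersection of quadrics has the strong Lefschetz property if the symmetric group permutes the quadrics as it permutes the variables. We give a short proof by averaging and Poincar\'e duality, which assumes no earlier Lefschetz theorem. We also reprove their theorem on the invariants of Young subgroups, without its genericity condition and with explicit equations.
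\end{abstract}

\section{Introduction}

In characteristic zero, every standard graded Artinian complete intersection is expected to have the strong Lefschetz property. Even the weak Lefschetz property is open in this generality (see \cite{BMMN}). The basic known case, due to Stanley \cite{Stanley} and Watanabe \cite{Watanabe}, is the algebra
\[K[y_1,\dots,y_r]/(y_1^{n_1+1},\dots,y_r^{n_r+1}).\]
It is the ring of invariants of $K[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$ under the Young subgroup $S_{n_1}\times\dots\times S_{n_r}$, where $n=\sum n_k$. So it is enough to treat the squares, for which there are elementary proofs \cite{Ikeda, PT}.

Harima, Wachi and Watanabe \cite{HWW} replaced the squares by any regular sequence of $n$ quadrics which $S_n$ permutes like the variables. Let $I$ be the ideal of these quadrics, $A$ the quotient, and $e=x_1+\dots+x_n$. They proved that $A$ has the strong Lefschetz property, with $e$ as a Lefschetz element if $e^2\notin I$. Their proof is the only one we know. For $e^2\notin I$, it decomposes the space of quadrics into irreducible modules and transfers the weak Lefschetz property from the monomial algebra to $A$ by means of the Sperner number. It then obtains the strong property from the Hilbert functions of the isotypic components of the monomial algebra. For $e^2\in I$, it uses induction on $n$ and the Flat Extension Theorem \cite[Theorem~4.10]{HMMNWW}.

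Our aim is to give a direct proof, in which one argument covers both cases. It does not rely on the monomial case, and it needs no representation theory beyond averaging over a finite group. For $e^2\notin I$ the idea is as follows. If the kernel of $\times e^{n-2i}$ on $A_i$ is nonzero, it contains a vector $w\neq0$ which is antisymmetric in $j$ disjoint pairs of variables and symmetric in the other variables. The quadratic relations force every homogeneous vector of this kind to be a scalar multiple of
\[(x_1-x_2)(x_3-x_4)\cdots(x_{2j-1}-x_{2j})\,e^d\]
for some $d$. In particular $j\le i$. By duality, $w$ has a nonzero product with such a vector of degree $n-i$. But that vector is divisible by $e^{n-2i}$, a contradiction.

The idea of cutting $A$ into simple pieces by the group action, and the distinction between $e^2\in I$ and $e^2\notin I$, come from \cite{HWW}. The products of differences above are the classical two-row Specht polynomials; see \cite{GLL, MWW} for their use in design theory and in the monomial case. Our operator $P_j$ is a variant of a Young symmetrizer, and Lemma~\ref{image} is an analogue of the fact that the column antisymmetrizer maps a permutation module onto the line of a polytabloid \cite[\S4]{James}.

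The main theorem is Theorem~\ref{main1} in \S4, and its proof rests on two short lemmas in \S3. In \S5 we prove Theorem~\ref{main2}, on the invariants of Young subgroups. In \cite{HWW} these rings are shown to be complete intersections by a theorem of Goto \cite{Goto}, and to be standard graded for general parameters by a study of a flat family. We compute them directly, and find that they are standard graded whenever $e^2\notin I$.

\section{Definitions}

Throughout, $K$ is a field of characteristic zero and $\overline K$ is its algebraic closure.

\begin{definition}
Let $B=\bigoplus_{i=0}^{c}B_i$ be a graded Artinian algebra with $B_0=K$ and $B_c\ne0$. An element $\ell\in B_1$ is a {\bf strong Lefschetz element} if
\[\times\ell^{c-2i}:B_i\to B_{c-i}\]
is bijective for $0\le i\le c/2$. If there is such an element, $B$ has the {\bf strong Lefschetz property}. The grading is {\bf standard} if $B_1$ generates $B$.
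\end{definition}

The proofs use only the following textbook results. See \cite{BH} for the first two and \cite[I.2]{Macdonald} for the third.

\begin{fact}
Let $g_1,\dots,g_r$ be forms of positive degree in $r$ variables.
\begin{enumerate}
\item[(F1)] They form a regular sequence if and only if their only common zero in $\overline K^{\,r}$ is the origin. Fewer than $r$ such forms always have another common zero.
\item[(F2)] (Poincar\'e duality.) If they form a regular sequence, the quotient $B$ has top degree $c=\sum(\deg g_k-1)$, the space $B_c$ is a line, and multiplication $B_i\times B_{c-i}\to B_c$ is a perfect pairing.
\item[(F3)] Every symmetric polynomial over $K$ is a polynomial in the power sums.
\end{enumerate}
\end{fact}

\section{The action of the symmetric group}

Fix $m\ge1$. For $0\le j\le m/2$, let $H_j\subset S_m$ be the subgroup generated by the transpositions $\tau_k=(2k-1\;\,2k)$, $1\le k\le j$, and by all permutations of $\{2j+1,\dots,m\}$. Let $\chi$ be the character of $H_j$ which is $-1$ on each $\tau_k$ and $1$ on those permutations. Put
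\[P_j=\frac1{|H_j|}\sum_{\sigma\in H_j}\chi(\sigma)\sigma .\]
Thus $P_j$ is the product of the commuting operators $(1-\tau_k)/2$ and the average over the permutations of $\{2j+1,\dots,m\}$.

\begin{lemma}\label{vector}
Let $N\ne0$ be a vector space on which $S_m$ acts linearly. Then for some $j$ there is a nonzero $w\in N$ with $\sigma w=\chi(\sigma)w$ for all $\sigma\in H_j$.
\end{lemma}

\begin{proof}
Take the largest $j\ge0$ such that some nonzero $w\in N$ is sent to $-w$ by each of $j$ disjoint transpositions. After applying a permutation to $w$, we may assume that these are $\tau_1,\dots,\tau_j$. If $\tau$ is a transposition of $\{2j+1,\dots,m\}$, then each of $\tau_1,\dots,\tau_j,\tau$ sends $w-\tau w$ to its negative. Since $j$ is maximal, $\tau w=w$.
\end{proof}

\begin{lemma}\label{image}
Let $S_m$ act by automorphisms on a commutative $K$-algebra $A=C[x_1,\dots,x_m]$, fixing the subalgebra $C$ pointwise and with $\sigma x_i=x_{\sigma(i)}$. Suppose that $x_1+\dots+x_m\in C$, and that there are $\beta,\gamma\in C$ with
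\[x_i^2=\beta x_i+\gamma\qquad(1\le i\le m).\]
Then $P_jA\subset\Delta_jC$, where $\Delta_j=\prod_{k=1}^{j}(x_{2k-1}-x_{2k})$.
\end{lemma}

\begin{proof}
The operator $P_j$ is $C$-linear, and the squarefree monomials in $x_1,\dots,x_m$ span $A$ over $C$. If such a monomial contains both or neither of $x_{2k-1},x_{2k}$ for some $k\le j$, then $P_j$ kills it. Otherwise its image is $\Delta_jg$, where $g$ is a symmetric polynomial in $x_{2j+1},\dots,x_m$.

Put $s=x_{2j+1}+\dots+x_m$. Iterating the quadratic relation gives
\begin{equation}\label{powers}
x_i^d=\beta_dx_i+\gamma_d,\qquad\text{with $\beta_d,\gamma_d\in C$ independent of $i$.}
\end{equation}
So the power sums of $x_{2j+1},\dots,x_m$ lie in $C[s]$, and by (F3) so does $g$. Subtracting two of the quadratic relations gives
\[(x_{2k-1}-x_{2k})(x_{2k-1}+x_{2k}-\beta)=0 .\]
Hence $\Delta_js=\Delta_j(x_1+\dots+x_m-j\beta)\in\Delta_jC$, and so $\Delta_jg\in\Delta_jC[s]=\Delta_jC$.
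\end{proof}

\section{Main result}

Let $S_n$ act on $R=K[x_1,\dots,x_n]$ by $\sigma x_i=x_{\sigma(i)}$, and put $e=x_1+\dots+x_n$. From now on $f_1,\dots,f_n\in R$ are quadrics such that
\begin{enumerate}
\item[(i)] $f_1,\dots,f_n$ is a regular sequence;
\item[(ii)] $\sigma f_i=f_{\sigma(i)}$ for all $\sigma\in S_n$ and all $i$.
\end{enumerate}
Put $I=(f_1,\dots,f_n)$ and $A=R/I$. By (F2), the top degree of $A$ is $n$. We use the same letter for a polynomial and its class in $A$.

\begin{example}\label{both}
The quadrics $f_i=x_i^2$ satisfy (i) and (ii), and $e^2\notin I$ if $n\ge2$. For odd $n$, the quadrics $f_i=nx_i^2-\sum_kx_k^2+e^2$ generate the ideal $(e^2,\,x_i^2-x_1^2\mid 2\le i\le n)$. They also satisfy (i) and (ii), because a sum of an odd number of signs cannot vanish. So both cases, $e^2\notin I$ and $e^2\in I$, occur.
\end{example}

\begin{lemma}\label{relation}
Let $n\ge3$.
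\begin{enumerate}
\item[\rm(a)] There are $b\in K$ and a symmetric quadric $h$ such that $x_i^2=bex_i+h$ in $A$ for all $i$.
\item[\rm(b)] If $e^2\notin I$, then $h=ce^2$ in $A$ for some $c\in K$.
\item[\rm(c)] $S_n$ acts trivially on $A_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $p=\sum x_i^2$. The quadric $f_1$ is symmetric in $x_2,\dots,x_n$, so it is a polynomial in $x_1$, $e-x_1$ and $p-x_1^2$. Together with (ii), this gives $f_i=ax_i^2-bex_i-h$ with $a,b\in K$ and $h\in Ke^2+Kp$. If $a=0$, then $I\subset(e,h)$, which contradicts (F1). So we may divide by $a$.

(b) The symmetric quadric $\sum f_i$ is nonzero and lies in $I$. Hence it forms, with $e^2$, a basis of the plane $Ke^2+Kp$ of symmetric quadrics.

(c) By (a), the line $A_n$ is spanned by a squarefree monomial times a symmetric polynomial. Among $x_1,x_2,x_3$ there are two variables with the same exponent in this monomial, so some transposition fixes $A_n$. All transpositions are conjugate, so they all fix $A_n$.
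\end{proof}

\begin{theorem}[Harima--Wachi--Watanabe]\label{main1}
The algebra $A$ has the strong Lefschetz property. If $e^2\notin I$, then $e$ is a strong Lefschetz element.
\end{theorem}

\begin{proof}
For $n\le2$ we only need a linear form $\ell$ with $\ell^n\ne0$. One exists, because $R_n$ is spanned by $n$-th powers of linear forms. If $e^2\notin I$, then $n=2$ and we can take $\ell=e$.

Let $n\ge3$. We choose an integer $m$, a graded subalgebra $C\subset A$ and a linear form $\ell\in C$ as follows, with $\lambda\in K$ to be fixed below:
\[
\begin{array}{llll}
m=n, & C=K[e], & \ell=e & \text{if } e^2\notin I,\\[2pt]
m=n-1, & C=K[e,x_n], & \ell=x_n+\lambda e & \text{if } e^2\in I.
\end{array}
\]
In both cases $h\in C$: in the first by Lemma~\ref{relation}(b), and in the second because $h=x_n^2-bex_n$. So Lemma~\ref{image} applies with $\beta=be$ and $\gamma=h$, and gives
\begin{equation}\label{graded}
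P_jA_d\subset\Delta_jC_{d-j}.
\end{equation}
We need two properties of $\ell$:
\begin{align}
&C_{d+1}\subset\ell^{\,d}C &&(d\ge0),\label{divisible}\\
&\Delta_j\ell^{\,n-2j}=0\ \Longrightarrow\ \Delta_jC_{n-2j}=0 &&(0\le j\le m/2).\label{general}
\end{align}
Both are obvious when $C=K[e]$. In the second case $C=K[e,\ell]$ and $e^2=0$, which gives \eqref{divisible}. Also, for $d\ge1$, the elements $\ell^{\,d}=x_n^d+d\lambda ex_n^{d-1}$ for any two values of $\lambda$ span $C_d$. So each $j$ in \eqref{general} excludes at most one value of $\lambda$, and we fix a value which is not excluded.

Let $0\le i\le n/2$, and let $N$ be the kernel of $\times\ell^{\,n-2i}:A_i\to A_{n-i}$. Since $\dim A_i=\dim A_{n-i}$, it suffices to prove that $N=0$. Suppose not. As $S_m$ fixes $\ell$, it acts on $N$. Take $j$ and $0\ne w\in N$ as in Lemma~\ref{vector}. By \eqref{graded} we have $w=P_jw\in\Delta_jC_{i-j}$, so $j\le i$. Moreover
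\[wC_{n-i-j}=0 .\]
Indeed, if $j<i$, then $C_{n-i-j}\subset\ell^{\,n-2i}C$ by \eqref{divisible}. If $j=i$, then $w$ is a nonzero scalar multiple of $\Delta_j$, and \eqref{general} applies.

Now let $u\in A_{n-i}$ be arbitrary. By Lemma~\ref{relation}(c) the product $wu$ is invariant, so \eqref{graded} gives
\[
wu=\frac1{|H_j|}\sum_{\sigma\in H_j}(\sigma w)(\sigma u)=w\cdot P_ju\in w\,\Delta_jC_{n-i-j}=0 .
\]
By (F2) this forces $w=0$, a contradiction.
\end{proof}

\section{Some consequences}

Partition the variables into nonempty blocks $X_1,\dots,X_r$ of sizes $n_1,\dots,n_r$, and let $G=S_{n_1}\times\dots\times S_{n_r}$ permute the variables within each block. Averaging over $G$ shows that $A^G=R^G/(I\cap R^G)$. Define
\[\phi:Q=K[y_1,\dots,y_r]\to A^G,\qquad \phi(y_k)=\sum_{x_i\in X_k}x_i .\]
Put $y=y_1+\dots+y_r$, so that $\phi(y)=e$.

\begin{theorem}\label{main2}
Suppose that $e^2\notin I$. Then $\phi(Q)=A^G$, and $A^G$ is a standard graded complete intersection with $e$ as a strong Lefschetz element.

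If $n\ge3$, take $b,c$ from Lemma~\ref{relation} and let $\mu,\nu\in\overline K$ be the roots of $T^2-bT-c$. Then the kernel of $\phi$ is generated by the regular sequence
\[g_k=\prod_{j=0}^{n_k}\Bigl(y_k-\bigl((n_k-j)\mu+j\nu\bigr)y\Bigr)\qquad(1\le k\le r).\]
\end{theorem}

\begin{proof}
The bijections $\times e^{n-2i}$ of Theorem~\ref{main1} commute with $G$, so they restrict to bijections $A^G_i\to A^G_{n-i}$. Thus $A^G_n\ne0$, and $e$ is a strong Lefschetz element for $A^G$. If $n=2$, then either $G$ is trivial or $A^G=K[e]\cong K[y_1]/(y_1^3)$, and we are done. Let $n\ge3$.

By (F3), the power sums of the blocks generate $R^G$. By \eqref{powers} with $C=K[e]$, the $d$-th power sum of $X_k$ equals $\beta_d\phi(y_k)+n_k\gamma_d$ in $A$, and this lies in $\phi(Q)$. Hence $\phi(Q)=A^G$.

The $g_k$ are symmetric in $\mu$ and $\nu$, so they have coefficients in $K$. To identify the kernel we may therefore assume that $K=\overline K$. The quadrics $q_i=(x_i-\mu e)(x_i-\nu e)$ lie in $I$. If $\sum a_iq_i=0$, evaluation at the points with two coordinates $1,-1$ and the others $0$ gives $a_i+a_j=0$ for all $i\ne j$. Since $n\ge3$, all $a_i$ vanish. So the $q_i$ are a basis of $I_2$ and generate $I$.

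First we show that $\phi(g_k)=0$. Put $z_i=x_i-\mu e$ and $t=(\nu-\mu)e$, so that $z_i^2=tz_i$ in $A$. Let $E_d$ be the $d$-th elementary symmetric polynomial in the $z_i$ with $x_i\in X_k$. Then $(E_1-dt)E_d=(d+1)E_{d+1}$, and hence
\[\phi(g_k)=\prod_{j=0}^{n_k}(E_1-jt)=(n_k+1)!\,E_{n_k+1}=0 .\]

Next let $(\eta_1,\dots,\eta_r)$ be a common zero of the $g_k$, and put $\eta=\sum\eta_k$. Then $\eta_k=((n_k-j_k)\mu+j_k\nu)\eta$ for some $0\le j_k\le n_k$. Give $j_k$ variables of $X_k$ the value $\nu\eta$ and the others the value $\mu\eta$. At this point the block sums are the $\eta_k$, so $e=\eta$ and all $q_i$ vanish. The point is therefore the origin, and every $\eta_k$ is zero. By (F1), the $g_k$ form a regular sequence.

Thus $B=Q/(g_1,\dots,g_r)$ is a complete intersection of top degree $\sum n_k=n$, and it maps onto $A^G$. By (F2), a nonzero kernel would contain $B_n$. This is impossible, because $A^G_n\ne0$.
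\end{proof}

\begin{remark}
In \cite{HWW} the quadrics are parametrized by
\[f_1=p_0x_1^2+p_1x_1\sum_{i\ge2}x_i+p_2\sum_{i\ge2}x_i^2+p_3\sum_{2\le i<j}x_ix_j ,\]
and $\phi(Q)=A^G$ is proved on an unspecified nonempty open subset of $\mathbb P^3$. Let $n\ge2$. The symmetric quadrics in $I$ are the multiples of
\[\sum_if_i=\bigl(p_0+(n-1)p_2\bigr)\sum_ix_i^2+\bigl(2p_1+(n-2)p_3\bigr)\sum_{i<j}x_ix_j .\]
So Theorem~\ref{main2} applies on the whole open set where the resultant of the $f_i$ is nonzero and
\[2p_1+(n-2)p_3\ne2\bigl(p_0+(n-1)p_2\bigr).\]
This set contains $(1,0,0,0)$. The seven exceptional parameter values listed for $n=5$ in \cite[\S5]{HWW} all violate the inequality.
\end{remark}

The monomial complete intersections of the Introduction are a special case.

\begin{example}
For $f_i=x_i^2$ and $n\ge3$ we have $\mu=\nu=0$, so $g_k=y_k^{n_k+1}$. Theorem~\ref{main2} then gives the theorem of Stanley and Watanabe, which was not used in any of the proofs above.
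\end{example}

The last example shows that the hypothesis of Theorem~\ref{main2} cannot be dropped.

\begin{example}
Suppose that $e^2\in I$, as in the second family of Example~\ref{both}, and that every block has at least two elements. Counting orbits gives $\dim R_2^G=\binom{r+1}2+r$ and $\dim I_2^G=r$, so $\dim A_2^G=\binom{r+1}2=\dim Q_2$. Since $\phi(y^2)=0$, we have $\phi(Q_2)\ne A_2^G$. As $\phi(Q_1)=A_1^G$, the grading of $A^G$ is not standard.
\end{example}

\end{document}
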